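\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Connected Hopf domains in positive characteristic]
{Connected Hopf domains in positive characteristic that are not
PBW deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05; 16S36; 16E65; 16W70}
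\keywords{Connected Hopf algebra; PBW deformation; iterated Hopf Ore
extension; global dimension; positive characteristic}

\begin{abstract}
Let $\Bbbk$ be algebraically closed of characteristic $p>0$. Brown and
Zhang asked whether every connected Hopf $\Bbbk$-algebra domain of finite
Gel'fand-Kirillov dimension is a PBW deformation of a polynomial algebra,
as is the case in characteristic $0$. We show that the answer is no, for
every $p$ and in every dimension at least $3$. It is no even birationally:
we construct Artin-Schelter regular connected Hopf domains whose only
homomorphism to the quotient division ring of such a deformation is the
counit. We also construct, for every $p$, a prime affine connected Hopf
algebra which has no nontrivial finite dimensional Hopf subalgebra, but has
nonzero nilpotent elements and infinite global dimension. Finally we
answer positively a question of Brown and Zhang on the dimensions of
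simple modules.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Throughout, $\Bbbk$ is an algebraically closed field of characteristic
$p>0$. A Hopf algebra is \emph{connected} if its coradical is the base
field. Over an algebraically closed field of characteristic $0$, Zhuang
\cite{Zh} proved that every connected Hopf algebra of finite
Gel'fand-Kirillov dimension is a \emph{PBW deformation} of a polynomial
algebra; that is, it has an $\mathbb N$-filtration whose associated graded
algebra is a commutative polynomial algebra. In particular it is a domain
of finite global dimension.

Over $\Bbbk$ one must at least exclude zero divisors. With this proviso,
Zhuang's conclusion is known for three classes: enveloping algebras;
commutative connected Hopf algebras, by the structure theory of unipotent
groups \cite{La1}; and iterated Hopf Ore extensions (IHOEs), by a theorem
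of Brown and Zhang \cite[Theorem 4.3]{BZ}. These results led to the
following question. (All references to \cite{BZ} use the numbering of its
2020 arXiv version.)

\begin{enumerate}
\item[] \cite[Question 4.5]{BZ} \emph{Must a connected Hopf
$\Bbbk$-algebra which is a domain of finite Gel'fand-Kirillov dimension be
a PBW deformation of a polynomial algebra?}
\end{enumerate}

Our main result gives a negative answer in a strong form. Put $m=3$ if
$p=2$, and $m=2p-3$ if $p$ is odd.

\begin{theorem}[Theorem \ref{thm2.2} and \S\ref{sec2.2}]
\label{thm0.1}
There is a flat family $\{H_t\mid t\in\Bbbk\}$ of connected graded
cocommutative Hopf algebras of Gel'fand-Kirillov dimension $m$, each a
free module of finite rank over a central Hopf subalgebra, with the
following properties.
\begin{enumerate}
\item[(1)] $H_0$ is the enveloping algebra of a nilpotent Lie algebra.
\item[(2)] For all but finitely many $t$, $H_t$ is an Artin-Schelter
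regular domain of global dimension $m$.
\item[(3)] Let $t\neq0$, and let $R$ be an $\mathbb N$-filtered algebra
such that $\gr R$ is a commutative domain. Then the only algebra
homomorphism from $H_t$ to $R$ is the counit. If $R$ is an Ore domain, the
same holds for its quotient division ring $Q(R)$.
\end{enumerate}
\end{theorem}

By \cite[Corollary 5.7]{BZ}, every noncommutative $2$-step IHOE is
birational to the first Weyl algebra. In contrast, for general $t$ the
division ring $Q(H_t)$ cannot even be embedded in the quotient division
ring of a Weyl algebra, of an IHOE, or of the enveloping algebra of a
finite dimensional Lie algebra. When $p=2$, $H_t$ is a Sklyanin algebra for
general $t$.

The dimension $m$ grows with $p$. For the question as originally posed,
dimension three is always enough.

\begin{theorem}[Theorem \ref{thm3.1}]
\label{thm0.2}
For every $p$ and every $n\geq3$ there is an affine connected cocommutative
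Hopf $\Bbbk$-algebra domain of Gel'fand-Kirillov dimension $n$ which has no
$\mathbb N$-filtration whose associated graded algebra is a commutative
domain.
\end{theorem}

\subsection{}
The evident source of zero divisors and of infinite global dimension in
characteristic $p$ is a finite dimensional Hopf subalgebra, such as
$\Bbbk[x]/\langle x^p\rangle$. For groups there are strong theorems saying
that this is the only source. A torsion-free group with a finite index
subgroup of finite cohomological dimension itself has finite cohomological
dimension \cite{Se}. The group algebra of a torsion-free
polycyclic-by-finite group is a domain \cite{FS,Cl}. In the same spirit,
Masuoka \cite{Ma} showed that a finite dimensional connected Hopf
$\Bbbk$-algebra is semisimple if and only if the Hopf subalgebra generated
by its primitive elements is semisimple. The analogues of all three
statements fail for affine connected Hopf algebras.

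\begin{theorem}[Theorem \ref{thm4.2}]
\label{thm0.3}
For every $p$ there is a prime connected graded Hopf $\Bbbk$-algebra $H$ of
Gel'fand-Kirillov dimension $p-1$ such that
\begin{enumerate}
\item[(1)] the primitive elements of $H$ generate a commutative polynomial
Hopf subalgebra, over which $H$ is free of rank $p$;
\item[(2)] $\Bbbk$ is the only finite dimensional Hopf subalgebra of $H$,
and indeed its only finite dimensional one-sided coideal subalgebra;
\item[(3)] $H$ has nonzero nilpotent elements, and $\gldim H=\infty$.
\end{enumerate}
\end{theorem}

\subsection{}
Our last result is positive. It answers \cite[Question 3.7]{BZ}, which
concerns IHOEs all of whose defining automorphisms are trivial. No Hopf
structure is needed.

\begin{theorem}[Theorem \ref{thm5.2}]
\label{thm0.4}
Every simple module over an iterated differential polynomial ring
$\Bbbk[X_1][X_2;\delta_2]\cdots[X_n;\delta_n]$ has dimension a power of $p$.
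\end{theorem}

\subsection{}
Other recent work has tested the limits of the class of IHOEs. Hu and Wu
\cite{HW} construct connected Hopf algebras of finite Gel'fand-Kirillov
dimension which are not IHOEs of the enveloping algebra of their primitive
Lie algebra. Xiong and Hu \cite{XH} determine which restricted enveloping
algebras are factors of IHOEs. Bell and Li \cite{BL} classify the filtered
deformations of polynomial algebras in three variables; by Theorem
\ref{thm0.2}, their list cannot contain all the connected Hopf domains of
dimension three over $\Bbbk$.

Our results fall short of the broadest problem raised in \cite{BZ},
whether every affine connected Hopf $\Bbbk$-algebra of finite
Gel'fand-Kirillov dimension is a finite module over a central Hopf
subalgebra. We neither prove nor disprove this. All the Hopf algebras
constructed here have that property.

\subsection{}
Section \ref{sec1} contains preliminaries on degree functions, and a
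construction which is used to prove Theorem \ref{thm0.1} in Section
\ref{sec2} and Theorem \ref{thm0.2} in Section \ref{sec3}. Theorems
\ref{thm0.3} and \ref{thm0.4} are proved in Sections \ref{sec4} and
\ref{sec5}. Comments and questions are in Section \ref{sec6}.

\section{Preliminaries}
\label{sec1}

We follow \cite{Mo} for Hopf algebra terminology, and write $P(H)$ for the
space of primitive elements of $H$. A graded algebra $A$ is \emph{connected
graded} if $A=\bigoplus_{i\geq0}A_i$ with $A_0=\Bbbk$. A connected graded
bialgebra is a connected Hopf algebra \cite[Lemmas 5.2.10 and 5.3.4]{Mo}.

\subsection{Degree functions}

\begin{definition}
\label{def1.1}
A \emph{commutative degree function} on a nonzero $\Bbbk$-algebra $R$ is a
map $\deg:R\to\mathbb Z\cup\{-\infty\}$ which takes the value $-\infty$
only at $0$, vanishes on $\Bbbk\setminus\{0\}$, and satisfies, for all
nonzero $a,b\in R$,
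\begin{gather*}
\deg(a+b)\leq\max\{\deg a,\deg b\},\qquad \deg(ab)=\deg a+\deg b,\\
\deg(ab-ba)<\deg a+\deg b. \tag{E1.1.1}\label{E1.1.1}
\end{gather*}
\end{definition}

\begin{lemma}
\label{lem1.2}
Let $R$ be an $\mathbb N$-filtered algebra such that $\gr R$ is a
commutative domain. Then the filtration degree is a commutative degree
function on $R$. If $R$ is an Ore domain, it extends to a commutative
degree function on $Q(R)$.
\end{lemma}

\begin{proof}
The first statement is immediate. As for any valuation on an Ore domain,
$\deg(ab^{-1}):=\deg a-\deg b$ extends $\deg$ to a function on $Q(R)$ with
all the required properties except possibly \eqref{E1.1.1}. The set
$N=\{1+a\mid\deg a<0\}$ is a normal subgroup of $Q(R)^\times$. Since
$ab-ba=(aba^{-1}b^{-1}-1)ba$, the inequality \eqref{E1.1.1} holds for $a$
and $b$ exactly when they commute modulo $N$. Now $Q(R)^\times$ is generated
by $R\setminus\{0\}$, whose elements commute modulo $N$. So
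$Q(R)^\times/N$ is abelian.
\end{proof}

\subsection{A construction}

\begin{notation}
\label{not1.3}
Let $\mathfrak f$ be a Lie algebra with basis
$e_1,\dots,e_m,c_1,\dots,c_n$, where $n\leq m$. Assume that the $c_i$ are
central and that $(\ad a)^p=0$ for all $a\in\mathfrak f$. Write $x_i=e_i$
for $i\leq n$. Given a power $q>1$ of $p$ and $t\in\Bbbk$, set
\begin{equation}
\tag{E1.3.1}\label{E1.3.1}
H_t:=U(\mathfrak f)/\langle c_1-tx_1^q,\ \dots,\ c_n-tx_n^q\rangle .
\end{equation}
Let $\mathcal H$ be the $\Bbbk[\tau]$-algebra defined in the same way with
$t$ replaced by an indeterminate $\tau$. Thus
$H_t=\mathcal H/(\tau-t)\mathcal H$.
\end{notation}

\begin{lemma}
\label{lem1.4}
Retain Notation \ref{not1.3}.
\begin{enumerate}
\item[(1)] $H_t$ is a connected cocommutative Hopf algebra, and $H_0$ is
the enveloping algebra of the $m$-dimensional Lie algebra
$\mathfrak f/\sum_i\Bbbk c_i$.
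\item[(2)] The monomials $e^\alpha=e_1^{\alpha_1}\cdots e_m^{\alpha_m}$,
$\alpha\in\mathbb N^m$, form a $\Bbbk$-basis of $H_t$ and a
$\Bbbk[\tau]$-basis of $\mathcal H$.
\item[(3)] $H_t$ is free of rank $p^m$ over the central polynomial Hopf
subalgebra $C:=\Bbbk[e_1^p,\dots,e_m^p]$. Hence $H_t$ is a noetherian PI
algebra with $\GKdim H_t=m$. The algebra $\mathcal H$ is also noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\mathfrak f$, the element $a^p$ of $U(\mathfrak f)$ is primitive,
and it is central because $\ad(a^p)=(\ad a)^p$ vanishes on $\mathfrak f$.
So the elements $z_i:=c_i-tx_i^q$ are central and primitive, and they
generate a Hopf ideal. A factor of a connected coalgebra is connected, so
(1) follows.

By the PBW theorem, $Z:=\Bbbk[e_1^p,\dots,e_m^p,c_1,\dots,c_n]$ is a
polynomial algebra, and $U(\mathfrak f)$ is a free $Z$-module on the
monomials $e^\alpha$ with all $\alpha_j<p$. Since $p\mid q$, the elements
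$e_1^p,\dots,e_m^p,z_1,\dots,z_n$ are also polynomial generators of $Z$.
Factoring by the $z_i$ gives (2) and (3) for $H_t$. The same argument over
$\Bbbk[\tau]$ applies to $\mathcal H$.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}
\label{sec2}

\subsection{The graded case}
The following lemma is a case of the familiar rank argument for rings over
which all projective modules are stably free; compare \cite{FS,SZ}.

\begin{lemma}
\label{lem2.1}
Let $A$ be a connected graded algebra of finite global dimension which is
free of finite rank over a central graded polynomial subalgebra $C$. Then
$A$ is a domain.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $A$ over $C$. As $A$ is noetherian, every finitely
generated graded right $A$-module has a finite resolution by finitely
generated free modules. So its rank over $C$ is divisible by $r$.

Let $a\in A$ be nonzero and homogeneous. Then $aA$ is a nonzero submodule
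of the torsion-free $C$-module $A$, so its rank is positive and at most
$r$. Hence its rank is $r$. The right annihilator of $a$ therefore has rank
$0$, and being torsion-free it is zero. Considering leading homogeneous
components, we see that $A$ is a domain.
\end{proof}

\begin{theorem}
\label{thm2.2}
Retain Notation \ref{not1.3}, with $q=p$. Suppose that
$\mathfrak f=\mathfrak f_1\oplus\cdots\oplus\mathfrak f_p$ is a graded Lie
algebra generated by $\mathfrak f_1=\sum_{i=1}^n\Bbbk x_i$, that the $e_j$
are homogeneous, and that $c_1,\dots,c_n\in\mathfrak f_p$. Then $H_t$ is a
connected graded Hopf algebra, and the following hold.
\begin{enumerate}
\item[(1)] For all but finitely many $t\in\Bbbk$, $H_t$ is an
Artin-Schelter regular domain with $\gldim H_t=m$.
\item[(2)] Suppose that $t\neq0$ and that $R$ has a commutative degree
function. Then every algebra homomorphism $\phi:H_t\to R$ is given by
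$\phi(h)=\epsilon(h)1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The relations in \eqref{E1.3.1} are homogeneous of degree $p$, so $H_t$ is
graded.

\noindent(1) View $\Bbbk[\tau]$ as an $\mathcal H$-module via the
augmentation. As $\mathcal H$ is noetherian, this module has a resolution
$P_\bullet$ by finitely generated free $\mathcal H$-modules. By Lemma
\ref{lem1.4}(2), the augmented complex consists of free
$\Bbbk[\tau]$-modules, so it splits over $\Bbbk[\tau]$. Hence
$P_\bullet/(\tau-t)P_\bullet$ is a free resolution of $\Bbbk$ over $H_t$,
for every $t$. Put $L_\bullet=\Bbbk[\tau]\otimes_{\mathcal H}P_\bullet$, a
complex of finitely generated free $\Bbbk[\tau]$-modules. Then
\[
\Tor^{H_t}_j(\Bbbk,\Bbbk)\cong
\mathrm H_j\bigl(L_\bullet/(\tau-t)L_\bullet\bigr).
\]
The rank of a matrix over $\Bbbk[\tau]$ attains its maximum at all but
finitely many values of $\tau$. So the dimension of this homology group
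attains its minimum at all but finitely many $t$.

Since $H_0$ is the enveloping algebra of an $m$-dimensional Lie algebra,
$\Tor^{H_0}_{m+1}(\Bbbk,\Bbbk)=0$. Therefore
$\Tor^{H_t}_{m+1}(\Bbbk,\Bbbk)=0$ for all but finitely many $t$. For such
$t$ we have $\gldim H_t\leq m$, as $H_t$ is connected graded. Equality
holds, because a projective resolution of $\Bbbk$ over $H_t$ restricts to
one over the polynomial algebra $C$ in $m$ variables. By Lemmas
\ref{lem1.4}(3) and \ref{lem2.1}, $H_t$ is a domain. Finally, a connected
graded noetherian PI algebra of finite global dimension is Artin-Schelter
regular, by the work of Stafford and Zhang \cite{SZ}.

\noindent(2) Suppose that some $\phi(x_i)$ is nonzero. Let
$\gamma=\max_j\deg\phi(x_j)\in\mathbb Z$, and choose $i$ for which the
maximum is attained. By \eqref{E1.1.1} and induction on $\ell$, the image
under $\phi$ of a Lie monomial of length $\ell\geq2$ in $x_1,\dots,x_n$ has
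degree less than $\ell\gamma$. As $c_i$ is a linear combination of such
monomials of length $p$,
\[
p\gamma=\deg\bigl(t\phi(x_i)^p\bigr)=\deg\phi(c_i)<p\gamma,
\]
which is absurd. So $\phi(x_j)=0=\epsilon(x_j)$ for all $j$, and the $x_j$
generate $H_t$.
\end{proof}

\subsection{The examples}
\label{sec2.2}
To deduce Theorem \ref{thm0.1} from Theorem \ref{thm2.2} and Lemmas
\ref{lem1.2} and \ref{lem1.4}, it remains only to produce a suitable Lie
algebra $\mathfrak f$. Note that the grading in Theorem \ref{thm2.2} forces
$(\ad a)^p=0$ for all $a$, and forces $\mathfrak f_p$ to be central.

\noindent{\bf Case 1:} $p=2$. Let $\mathfrak f$ be the free nilpotent Lie
algebra of class two on $x_1,x_2,x_3$, and put
\begin{equation}
\tag{E2.2.1}\label{E2.2.1}
c_1=[x_2,x_3],\qquad c_2=[x_3,x_1],\qquad c_3=[x_1,x_2].
\end{equation}
Here $m=n=3$.

\noindent{\bf Case 2:} $p$ is odd. Let
\[
M=\Bbbk[Y_1,Y_2]/\langle Y_1Y_2,\ Y_1^{p-1},\ Y_2^{p-1}\rangle,
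\]
which has dimension $2p-3$. Define a bracket on
$\mathfrak f=\Bbbk x_1\oplus\Bbbk x_2\oplus M$ by
\[
[x_1,x_2]=1_M,\qquad [x_i,v]=Y_iv,\qquad [v,v']=0\qquad(v,v'\in M).
\]
The Jacobi identity holds because $Y_1$ and $Y_2$ commute. Give $x_i$
degree $1$ and $Y_i^j$ degree $j+2$. Then $\mathfrak f$ is generated in
degree $1$, it vanishes in degrees greater than $p$, and $\mathfrak f_p$
has basis $c_1=Y_1^{p-2}$, $c_2=Y_2^{p-2}$. Here $n=2$ and $m=2p-3$.

This completes the proof of Theorem \ref{thm0.1}.

\begin{corollary}
\label{cor2.3}
For all but finitely many $t$, the division ring $Q(H_t)$ admits no
$\Bbbk$-algebra embedding in $Q(R)$, where $R$ is an IHOE, a Weyl algebra,
or the enveloping algebra of a finite dimensional Lie algebra.
\end{corollary}

\begin{proof}
Each such $R$ is a PBW deformation of a polynomial algebra, and hence a
noetherian domain. For IHOEs this is \cite[Theorem 4.3]{BZ}. Now apply
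Theorem \ref{thm0.1}(3).
\end{proof}

\section{Examples in dimension three}
\label{sec3}

\begin{theorem}
\label{thm3.1}
Let $q\geq3$ be a power of $p$. Let $H$ be the algebra generated by
$x_1,x_2,x_3$, subject to the centrality of $x_1^q,x_2^q,x_3^q$ and the
relations
\begin{equation}
\tag{E3.1.1}\label{E3.1.1}
[x_2,x_3]=x_1^q,\qquad [x_3,x_1]=x_2^q,\qquad [x_1,x_2]=x_3^q.
\end{equation}
Let $n\geq3$. Then $H[y_1,\dots,y_{n-3}]$, with all the $x_i$ and $y_j$
primitive, is a connected cocommutative Hopf domain of Gel'fand-Kirillov
dimension $n$. It has no $\mathbb N$-filtration whose associated graded
algebra is a commutative domain.
\end{theorem}

\begin{proof}
$H$ is the algebra $H_1$ of \eqref{E1.3.1}, where $\mathfrak f$ is the free
nilpotent Lie algebra of class two on $x_1,x_2,x_3$ and the $c_i$ are as in
\eqref{E2.2.1}. By Lemma \ref{lem1.4}, $H$ is a connected cocommutative
Hopf algebra of Gel'fand-Kirillov dimension $3$, with basis
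$\{x^\alpha\mid\alpha\in\mathbb N^3\}$.

We show that $H$ is a domain. Let $F^s$ be the span of the $x^\beta$ with
$|\beta|\geq s$. Since $x_l^q$ is central, $x_l^qF^s\subseteq F^{s+q}$. We
claim that a word $w$ of length $r$, in which $x_i$ occurs $\alpha_i$
times, lies in $x^\alpha+F^{r+1}$. This is clear for $r\leq1$. In general,
interchanging two adjacent distinct letters changes $w$ by $\pm x_l^qw'$,
where $w'$ is a word of length $r-2$. By induction $w'\in F^{r-2}$, so the
change lies in $F^{r-2+q}\subseteq F^{r+1}$. This proves the claim. Thus
the lowest degree forms of elements of $H$ multiply as in a commutative
polynomial algebra. So $H$ is a domain, and hence so is
$H[y_1,\dots,y_{n-3}]$.

Suppose that the latter algebra has an $\mathbb N$-filtration whose
associated graded algebra is a commutative domain, and let
$d_i=\deg x_i\geq0$. By \eqref{E1.1.1} and \eqref{E3.1.1},
\[
qd_1<d_2+d_3,\qquad qd_2<d_3+d_1,\qquad qd_3<d_1+d_2 .
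\]
Adding gives $(q-2)(d_1+d_2+d_3)<0$, a contradiction.
\end{proof}

\section{Zero divisors without finite dimensional Hopf subalgebras}
\label{sec4}

\subsection{A Hopf Ore extension}
We use the following case of Jacobson's formula \cite[pp.~186--7]{Ja},
recorded in \cite[Corollary 7.2]{BZ}. If $a$ and $b$ are elements of a
$\Bbbk$-algebra and $a$ commutes with $(\ad b)^i(a)$ for all $i$, then
\begin{equation}
\tag{E4.0.1}\label{E4.0.1}
(a+b)^p=a^p+b^p+(\ad b)^{p-1}(a).
\end{equation}
Brown and Zhang use \eqref{E4.0.1} to compute the coproducts of $p$th
powers in $2$-step IHOEs. Our example is arranged so that the first and
last terms on the right cancel, although neither is zero.

Let $B=\Bbbk[u_0,\dots,u_{p-2}]$, with every $u_i$ primitive, and write
$u=u_0$. Define a derivation $\delta$ of $B$ by
\[
\delta(u_i)=u_{i+1}\quad(0\leq i<p-2),\qquad \delta(u_{p-2})=u^{p^2}.
\]
Then $\delta^{p-1}(u)=u^{p^2}$. The derivation $\delta^p$ kills every
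$u_i$, so $\delta^p=0$. Since $\delta(u_i)$ is primitive for each $i$,
\begin{equation}
\tag{E4.0.2}\label{E4.0.2}
\Delta\circ\delta=(\delta\otimes1+1\otimes\delta)\circ\Delta .
\end{equation}
Choose $\lambda\in\mathbb F_{p^2}$ with $\lambda+\lambda^p\neq0$, and put
\[
w=\lambda\,u\otimes u^p-\lambda^p\,u^p\otimes u\ \in\ B\otimes B .
\]
By the choice of $\lambda$, the tensor $w$ is not symmetric.

\begin{lemma}
\label{lem4.1}
The Ore extension $\widetilde H=B[T;\delta]$ is a connected graded Hopf
algebra, with Hopf subalgebra $B$ and with
\[
\Delta(T)=T\otimes1+1\otimes T+w,\qquad\epsilon(T)=0 .
\]
The element $T^p$ is central and primitive.
\end{lemma}

\begin{proof}
Put $b=T\otimes1+1\otimes T$. On the commutative algebra $B\otimes B$, the
operator $\ad b$ acts as $\delta\otimes1+1\otimes\delta$, and $\ad w$ acts
as zero. So \eqref{E4.0.2} shows that $\Delta$ extends to an algebra
homomorphism. So does $\epsilon$, since $\epsilon\circ\delta=0$. The
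coassociativity and counit axioms hold on $T$ because
$w\in P(B)\otimes P(B)$. The resulting bialgebra is graded by
$\deg T=p+1$ and $\deg u_i=1+i(p+1)$, as $1+(p-1)(p+1)=p^2$. Hence it is a
connected Hopf algebra.

Since $\ad(T^p)$ acts on $B$ as $\delta^p=0$, the element $T^p$ is central.
Using $\delta(u^p)=0$ and $\lambda^{p^2}=\lambda$, we find
\begin{align*}
(\ad b)^{p-1}(w)&=\lambda\,u^{p^2}\otimes u^p-\lambda^p\,u^p\otimes u^{p^2},\\
w^p&=\lambda^p\,u^p\otimes u^{p^2}-\lambda\,u^{p^2}\otimes u^p .
\end{align*}
These two elements sum to zero. By \eqref{E4.0.1},
$\Delta(T^p)=(w+b)^p=b^p=T^p\otimes1+1\otimes T^p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.3}}

\begin{theorem}
\label{thm4.2}
Let $H=\widetilde H/T^p\widetilde H$.
\begin{enumerate}
\item[(1)] $H$ is a prime connected graded Hopf algebra. It is free of rank
$p$ over $B$, and $\GKdim H=p-1$.
\item[(2)] $P(H)=P(B)$.
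\item[(3)] Every one-sided coideal subalgebra of $H$ other than $\Bbbk$ is
infinite dimensional.
\item[(4)] $T$ is a nonzero nilpotent element of $H$, and $\gldim H=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem4.1}, $H$ is a connected graded Hopf algebra, and
$H=\bigoplus_{j=0}^{p-1}BT^j$. So only primeness needs proof. The $p$th
powers of the nonzero elements of $B$ are central and regular in $H$.
Inverting them gives $L[T;\delta]/\langle T^p\rangle$, where $L$ is the
field of fractions of $B$. It is enough to show that this ring is simple.
In a nonzero ideal choose a nonzero element $f$ of least $T$-degree $r<p$;
we may take $f$ monic. If $r\geq1$, then $[f,u]$ lies in the ideal and has
leading term $r\delta(u)T^{r-1}\neq0$, contradicting the choice of $r$. So
$f=1$.

\noindent(2) Filter $H$ by degree in $T$. This is a Hopf algebra
filtration, and the associated graded Hopf algebra is the tensor product
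$B\otimes\Bbbk[T]/\langle T^p\rangle$, with $T$ primitive. Its space of
primitive elements is $P(B)\oplus\Bbbk T$. The leading term of any
$h\in P(H)$ is primitive, so $h=\beta T+f$ for some $\beta\in\Bbbk$ and
$f\in B$. Then
\[
\beta w=f\otimes1+1\otimes f-\Delta(f).
\]
The right side is a symmetric tensor, since $B$ is cocommutative, while $w$
is not. Hence $\beta=0$.

\noindent(3) Let $K\neq\Bbbk$ be a subalgebra with
$\Delta(K)\subseteq K\otimes H$; the other side is treated similarly. Let
$\{H_{[j]}\}$ be the coradical filtration and $K^+=K\cap\ker\epsilon$.
Choose $0\neq h\in K^+\cap H_{[j]}$ with $j$ minimal. As $H$ is connected,
\[
\Delta(h)-h\otimes1-1\otimes h\in(K^+\cap H_{[j-1]})\otimes H=0 .
\]
By (2), $h$ is a nonconstant element of the polynomial algebra $B$. So its
powers are linearly independent.

\noindent(4) We have $T\neq0=T^p$. Moreover $H$ is a free module over the
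subalgebra $\Bbbk[T]/\langle T^p\rangle$. So a finite projective resolution
of $\Bbbk$ over $H$ would restrict to one over
$\Bbbk[T]/\langle T^p\rangle$, and no such resolution exists.
\end{proof}

\section{Dimensions of simple modules}
\label{sec5}

The argument in this section follows the pattern of the classical analysis
of modules induced from an ideal of codimension one in a modular Lie
algebra; see for example \cite{Sc}.

\begin{proposition}
\label{pro5.1}
Let $\delta$ be a derivation of a $\Bbbk$-algebra $B$, and let
$R=B[x;\delta]$. Let $V$ be a finite dimensional simple $R$-module and $S$ a
simple $B$-submodule of $V$. Then $\dim V/\dim S$ is a power of $p$.
\end{proposition}

\begin{proof}
Let $M=R\otimes_BS=\bigoplus_{j\geq0}x^j\otimes S$. The subspaces
$M_j=\bigoplus_{i\leq j}x^i\otimes S$ are $B$-submodules, with
$M_j/M_{j-1}\cong S$. Put
\[
E=\End_R(M)=\Hom_B(S,M).
\]
For $0\neq\phi\in E$, let $\deg\phi$ be the least $j$ with
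$\phi(S)\subseteq M_j$. By Schur's lemma there is a nonzero scalar $\mu$
such that, for all $i\geq0$ and $s\in S$,
\[
\phi(x^i\otimes s)\equiv\mu\,x^{i+j}\otimes s\pmod{M_{i+j-1}}.
\]
So degrees add under composition, and $M=M_{j-1}\oplus\phi(M)$.

Let $N$ be the kernel of the natural surjection $M\to V$, and let
$\ell\geq1$ be least such that $N\cap M_\ell\neq0$. Then $N\cap M_\ell$ maps
isomorphically onto the simple module $M_\ell/M_{\ell-1}$. The inverse map
defines an element $\psi\in E$ of degree $\ell$ with $\psi(M)\subseteq N$.
Since $N\cap M_{\ell-1}=0$, we get $N=\psi(M)$ and $\dim V=\ell\dim S$.

For each $c\in\Bbbk$, the automorphism of $R$ which fixes $B$ and sends $x$
to $x+c$ induces a $B$-linear map $x^j\otimes s\mapsto(x+c)^j\otimes s$ of
$M$. As $\Bbbk$ is infinite, the coefficient of $c^i$,
\[
\partial_i:\ x^j\otimes s\longmapsto\binom ji x^{j-i}\otimes s,
\]
is also $B$-linear. Consequently, if $E$ has an element of degree $j$ and
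$\binom ji\neq0$ in $\Bbbk$, then $E$ has an element of degree $j-i$.

Let $\phi\in E$ have least positive degree $e$. Then $\binom ei=0$ for
$0<i<e$, so $e$ is a power of $p$. Suppose that some element of $E$ has
degree $ae+r$ with $0<r<e$. By Lucas's theorem $\binom{ae+r}{ae}\neq0$, so
$E$ has an element of degree $r$, a contradiction. Thus every degree is a
multiple of $e$, and subtracting leading terms shows that $E=\Bbbk[\phi]$.

In particular $\psi$ is divisible by $\phi-\nu$ for some $\nu\in\Bbbk$. Then
$N\subseteq(\phi-\nu)(M)\neq M$. As $N$ is a maximal submodule,
$N=(\phi-\nu)(M)$, and so $\ell=e$.
\end{proof}

\begin{theorem}
\label{thm5.2}
Let $R=\Bbbk[X_1][X_2;\delta_2]\cdots[X_n;\delta_n]$. Then every simple
$R$-module has dimension a power of $p$.
\end{theorem}

\begin{proof}
An iterated Ore extension of $\Bbbk$ whose automorphisms are all trivial is
a finite module over its affine center, by \cite[Theorem 2.3]{BZ}. So every
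simple $R$-module is finite dimensional. The result now follows from
Proposition \ref{pro5.1} by induction on $n$.
\end{proof}

\section{Comments and questions}
\label{sec6}

\begin{remarks}
\label{rem6.1}
(1) Let $p=2$, and let $t$ be as in Theorem \ref{thm0.1}(2). Then $H_t$ is
Artin-Schelter regular of dimension three, with three generators of degree
one. By \cite{AS} it is defined by three quadratic relations. These are
\[
x_ix_{i+1}+x_{i+1}x_i=t\,x_{i+2}^2\qquad(i\in\mathbb Z/3\mathbb Z),
\]
so $H_t$ is the Sklyanin algebra \cite{ATV} with parameters $(1,1,t)$. Some
values of $t$ really must be excluded. If $t^3=1$, then $x_1+x_2+tx_3$ has
square zero.

\noindent(2) Theorem \ref{thm0.1} shows that being an IHOE is not an open
condition in flat families of connected graded Hopf algebras. The same is
true of being a PBW deformation of a polynomial algebra.

\noindent(3) Relations in which a commutator equals a $p$th power, as in
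\eqref{E3.1.1}, are familiar from Lazard's theory of $p$-adic analytic
groups \cite{La2}. As in that theory, the algebra of Theorem \ref{thm3.1}
has a \emph{descending} filtration whose associated graded algebra is
polynomial. Theorem \ref{thm2.2}(2) allows negative degrees, so it shows
that even this weaker substitute for Zhuang's theorem fails in general.
\end{remarks}

The Hopf algebra of Theorem \ref{thm4.2} is not a domain. So one part of
Zhuang's theorem is not contradicted by any of our examples.

\begin{question}
\label{que6.2}
Does every affine connected Hopf $\Bbbk$-algebra domain of finite
Gel'fand-Kirillov dimension have finite global dimension?
\end{question}

Without connectedness this fails already in dimension two, by examples of
Goodearl and Zhang in characteristic $0$ \cite{GZ}. Finally, the
dimensions in Theorems \ref{thm0.1} and \ref{thm0.3} grow with $p$, which
suggests the following.

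\begin{question}
\label{que6.3}
Fix $n$, and suppose that $p$ is large compared with $n$. Let $H$ be an
affine connected Hopf $\Bbbk$-algebra with $\GKdim H=n$, having no finite
dimensional Hopf subalgebra other than $\Bbbk$. Is $H$ a domain? If so,
does $H$ have a commutative degree function?
\end{question}

\begin{thebibliography}{ATV}

\bibitem[AS]{AS} M. Artin and W.F. Schelter, Graded algebras of global
dimension 3, Adv. Math. {\bf 66} (1987), 171--216.

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, Some algebras
associated to automorphisms of elliptic curves, in \emph{The Grothendieck
Festschrift}, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem[BL]{BL} J. Bell and B. Li, Filtered deformations of three-variable
polynomial algebras, arXiv:2609.06710.

\bibitem[BZ]{BZ} K.A. Brown and J.J. Zhang, Iterated Hopf Ore extensions in
positive characteristic, arXiv preprint, 2020.

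\bibitem[Cl]{Cl} G.H. Cliff, Zero divisors and idempotents in group rings,
Canad. J. Math. {\bf 32} (1980), 596--602.

\bibitem[FS]{FS} D.R. Farkas and R.L. Snider, $K_0$ and Noetherian group
rings, J. Algebra {\bf 42} (1976), 192--198.

\bibitem[GZ]{GZ} K.R. Goodearl and J.J. Zhang, Noetherian Hopf algebra
domains of Gelfand-Kirillov dimension two, J. Algebra {\bf 324} (2010),
3131--3168.

\bibitem[HW]{HW} M. Hu and Q. Wu, Connected Hopf algebras that are not Hopf
Ore extensions of enveloping algebras, arXiv:2511.22203.

\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem[La1]{La1} M. Lazard, Sur la nilpotence de certains groupes
alg\'ebriques, C. R. Acad. Sci. Paris {\bf 241} (1955), 1687--1689.

\bibitem[La2]{La2} M. Lazard, Groupes analytiques $p$-adiques, Publ. Math.
IH\'ES {\bf 26} (1965).

\bibitem[Ma]{Ma} A. Masuoka, Semisimplicity criteria for irreducible Hopf
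algebras in positive characteristic, Proc. Amer. Math. Soc. {\bf 137}
(2009), 1925--1932.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on
Rings}, CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.

\bibitem[Sc]{Sc} J. Schue, Representations of solvable Lie $p$-algebras,
J. Algebra {\bf 38} (1976), 253--267.

\bibitem[Se]{Se} J.-P. Serre, Cohomologie des groupes discrets, in
\emph{Prospects in Mathematics}, Ann. of Math. Studies 70, Princeton, 1971,
77--169.

\bibitem[SZ]{SZ} J.T. Stafford and J.J. Zhang, Homological properties of
(graded) Noetherian PI rings, J. Algebra {\bf 168} (1994), 988--1026.

\bibitem[XH]{XH} R. Xiong and N. Hu, Hopf quotients of iterated Hopf Ore
extensions and prime-index towers, arXiv:2612.12988.

\bibitem[Zh]{Zh} G. Zhuang, Properties of pointed and connected Hopf
algebras of finite Gelfand-Kirillov dimension, J. Lond. Math. Soc. (2)
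{\bf 87} (2013), 877--898.

\end{thebibliography}

\end{document}
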